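\documentclass[11pt,leqno]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{pdef}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{{\square\mkern-13mu{\vee}\mkern1mu}}
\newcommand{\bmc}{\mathbin{\mc\mc}}
\newcommand{\ID}{\mathcal{ID}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\binf}{\boldsymbol{\infty}}
\newcommand{\one}{\mathbf{1}}

\title{Stability of Bi-Free Max-Infinite Divisibility}
\author{Claude}
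\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a quantitative form of the Huang--Wang characterization of bi-freely max-infinitely divisible distribution functions. By that theorem, $F$ belongs to this class exactly when a certain transform of $F$ comes from a positive measure. We prove that the total variation distance from $F$ to the class is at most an absolute constant times the negative mass of this measure. The linear order is optimal, and the bound fails if the marginals of $F$ have to be kept. An inequality of Le Cam type for bi-free max-convolutions of arbitrary laws follows. We also describe the distribution functions that have a root of one given order $n$ and find, for every $n\geq2$, their exact maximal distance from the class, measured over quadrants. Applications are made to triangular arrays and to rates of convergence.
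\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to determine how far a planar law can be from the bi-freely max-infinitely divisible laws when it satisfies the criterion of Huang and Wang \cite{HW} only approximately.

In classical probability, the theory of infinite divisibility has a quantitative side, which asks how well a convolution can be approximated by an infinitely divisible law when nothing is assumed about its factors. The question goes back to Kolmogorov \cite{Kol}. For $n$ equal factors, Arak \cite{Arak} showed that the worst uniform error has order $n^{-2/3}$. For unequal factors that rarely differ from zero, Le Cam \cite{LeCam} bounded the total variation distance to the accompanying compound Poisson law. Chistyakov and G\"otze \cite{CG} studied the approximation problem for free additive convolution. For maxima of independent random vectors, the role of the L\'evy measure is taken by the exponent measure of Balkema and Resnick \cite{BR}.

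Free extreme value theory was founded by Ben Arous and Voiculescu \cite{BV}. Limit theorems and rates of convergence in one variable can be found in \cite{U1,U2,KU}. Voiculescu \cite{V} computed the bi-free max-convolution of planar laws and posed the problem of finding its infinitely divisible and stable laws, which Huang and Wang \cite{HW} solved. Their characterization of the infinitely divisible class $\ID$ uses the transform
\[T_F=\frac{F_1F_2}{F}-F_1-F_2+1\]
of a distribution function $F$ with marginals $F_1$ and $F_2$. Apart from a condition on the set $\{F>0\}$, it states that $F\in\ID$ if and only if $-T_F$ is increasing and gives non-negative volume to rectangles. In other words, $T_F$ must come from a positive exponent measure. To our knowledge, no estimate of the distance to $\ID$ has been given before.

Our main result, Theorem \ref{main}, allows the exponent measure to be signed. If $\Delta(F)$ denotes its negative mass and $d$ the total variation distance, then
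\begin{equation}\label{intro1}
d(F,\ID)\leq C\Delta(F)
\end{equation}
with an absolute constant $C$. The reverse inequality holds with a constant that depends only on the mass at the lower corner of the support, when this mass is positive. The difficulty in \eqref{intro1} is that $F$ is recovered from $T_F$ through a denominator which may vanish at that corner, so that errors accumulate over the dyadic scales around it. In fact, we show that a logarithmic loss is unavoidable if the marginals are kept. We remove the logarithm by changing the marginals scale by scale.

We then turn to convolutions. Let $F$ be the bi-free max-convolution of any finite number of laws, and let $p_{kj}$ be the probability, under the $k$th law, that the $j$th coordinate exceeds the lower endpoint of $F_j$. Write $\rho$ for the uniform distance over quadrants of all four orientations. Theorem \ref{lecam} gives
\[\rho(F,\ID)\leq\sum_kp_{k1}p_{k2}\qquad\text{and}\qquad d(F,\ID)\leq C\sum_kp_{k1}p_{k2},\]
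and the first inequality can be an equality. For equal factors, Theorem \ref{powers} extends the representation in \cite{HW} from laws with roots of all orders to laws with a root of a single order. It also solves the analogue of Kolmogorov's problem exactly: for every $n\geq2$,
\[\max_K\rho\big(K^{\bmc n},\ID\big)=\max_{0\leq w\leq1}\frac{w^2(1-w)^2}{n-1+w^2},\]
where $K$ runs over all bivariate distribution functions. The corresponding supremum in total variation lies between $1/(8n)$ and $1/(2n-4)$ for $n\geq3$. We do not determine the best constants in total variation.

The paper is arranged as follows. Section 2 collects the results we use. In Section 3 we show how to correct a signed exponent measure, and in Section 4 we prove \eqref{intro1}. Convolutions are treated in Section 5. Section 6 contains the example with the logarithmic loss, and Section 7 the applications to limit theorems and domains of attraction.

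\section{Preliminary}
Bold letters denote points of the plane, and inequalities, maxima and intervals are understood coordinatewise. For a bivariate distribution function $F$ with law $\mu_F$, we put $\overline{F_j}=1-F_j$ and $\overline F(\bx)=\mu_F((\bx,\binf))$. We also write
\[\cP=\{F_1>0\}\times\{F_2>0\},\qquad L_j=\inf\{F_j>0\},\]
and call $F$ \emph{rectangular} if $\bL\in\R^2$ and $\{F>0\}=\cP$. A function $f$ is \emph{quasi-monotone} if the volume $f(\bz)-f(x_1,z_2)-f(z_1,x_2)+f(\bx)$ is non-negative whenever $\bx\leq\bz$. Constants implied by $O(\cdot)$ are absolute.

\subsection{Bi-free Max-Convolution}
Set $Q_F=F_1F_2/F$ on $\cP$, with $Q_F=\infty$ where $F=0$, so that $T_F=Q_F-F_1-F_2+1$. By \cite{V} and \cite[Section 2.4]{HW}, the convolution $F=F^{(1)}\bmc\cdots\bmc F^{(n)}$ is the distribution function determined by
\begin{equation}\label{conv}
F_j=\Big(1-\sum_k\overline{F_j^{(k)}}\Big)_+,\qquad Q_F-1=\sum_k\big(Q_{F^{(k)}}-1\big)\quad\text{on }\cP.
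\end{equation}
The class $\ID$ consists of those $F$ which are of the form $K^{\bmc n}$ for every $n$. We use the following result, whose numbering refers to the arXiv version of \cite{HW}.

\begin{thm}[{\cite[Lemmas 3.6 and 4.1, Theorem 4.3]{HW}}]\label{HW}
Let $\bl\in\R^2$, and let $\tau$ be a finite positive measure on $\R^2$ whose marginals satisfy $\tau_j((\ell_j,\infty))\leq1$. There is a unique distribution function $G$ vanishing off $[\bl,\binf)$ such that $G_j(x)=1-\tau_j((x,\infty))$ for $x\geq\ell_j$ and
\begin{equation}\label{repr}
G(\bx)=\frac{G_1(x_1)G_2(x_2)}{1-\tau((\bx,\binf))}\qquad\text{whenever }G_1(x_1)G_2(x_2)>0.
\end{equation}
The functions so obtained are exactly the members of $\ID$. Moreover, a distribution function $F$ lies in $\ID$ if and only if it is rectangular and $-T_F$ is increasing and quasi-monotone on $\cP$.
\end{thm}

In particular, $G\geq G_1G_2$ for every $G\in\ID$.

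\subsection{Distances}
Let $d(F,G)$ be the supremum of $|\mu_F(B)-\mu_G(B)|$ over Borel sets $B$. Let $\rho(F,G)$ be the supremum over the quadrants $B=I_1\times I_2$, where each $I_j$ has the form $(-\infty,x_j]$ or $(x_j,\infty)$. This planar version of the Kolmogorov distance appears in \cite{Pea}. We have $\rho\leq d$ and
\[\|F-G\|_\infty\leq\rho(F,G)\leq3\|F-G\|_\infty,\]
with equality on the left when $F$ and $G$ have the same marginals.

\begin{lem}\label{lower}
Every distribution function $F$ satisfies $\rho(F,\ID)\geq\sup(F_1F_2-F)$.
\end{lem}

\begin{proof}
Fix $\bx$, put $u=F_1(x_1)$ and $v=F_2(x_2)$, and suppose that $s=uv-F(\bx)>0$. The four quadrants at $\bx$ have $\mu_F$-masses
\[uv-s,\quad(1-u)(1-v)-s,\quad u(1-v)+s,\quad(1-u)v+s.\]
Let $k_{00},k_{11},k_{01},k_{10}$ be their masses under $\mu_K$. If $\rho(F,K)<s$, then $(K-K_1K_2)(\bx)=k_{00}k_{11}-k_{01}k_{10}<0$, and so $K\notin\ID$.
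\end{proof}

\subsection{Functions of Bounded Variation}
Let $\Omega=[\ba,\bb)$, where $\bb=\binf$ is allowed. Denote by $\cA(\Omega)$ the space of functions $f(\bx)=m([\ba,\bx])$, with $m$ a finite signed measure on $\Omega$, normed by $\|f\|=\|m\|=|m|(\Omega)$. Such functions extend to the upper edges of $\Omega$ by taking limits. The product of two functions corresponds to the image of the product measure under the maximum, so $\cA(\Omega)$ is a Banach algebra with unit $1$.

The indicator of a rectangle $[\bx,\bz)$ has norm at most $4$, and restriction to a smaller rectangle does not increase the norm. If $F$ and $G$ are distribution functions and $\bb=\binf$, then $\|F\|=\|F_j\|=1$ and $\|F-G\|\leq2d(F,G)$. Equality holds when both vanish off $\Omega$. By the Neumann series,
\begin{equation}\label{neumann}
\|1/f\|\,\|g-f\|\leq1/2\quad\Longrightarrow\quad\|1/g\|\leq2\|1/f\|.
\end{equation}

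\begin{lem}\label{inverse}
\leavevmode
\begin{enumerate}[$\quad(1)$]
\item Let $\pi$ be a finite positive measure on $\Omega$ and $g(\bx)=c-\pi((\bx,\bb))$. If $g(\ba)>0$, then $\|1/g\|\leq4/g(\ba)$.
\item If $F$ is a distribution function and $F(\ba)>0$, then $\|1/F\|\leq2/F(\ba)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $s(\bx)=\pi((\bx,\bb))$. The function $s^k$ is the integral of the indicators of $[\ba,\bz^{(1)}\wedge\cdots\wedge\bz^{(k)})$ against $\pi^{\otimes k}$, and only points $\bz^{(i)}>\ba$ contribute. Hence $\|s^k\|\leq4s(\ba)^k$, and it remains to sum the series $1/g=\sum_ks^k/c^{k+1}$.

(2) For $k\geq1$, the function $(1-F)^k$ is the expected indicator of $\Omega\setminus\bigcup_{i\leq k}[\mathbf X^{(i)},\binf)$, where the $\mathbf X^{(i)}$ are independent with law $\mu_F$. The union is a staircase with at most $2k-1$ corners, so the indicator has norm at most $2k$. It vanishes if some $\mathbf X^{(i)}\leq\ba$. With $c=F(\ba)$, we get $\|1/F\|\leq1+\sum_{k\geq1}2k(1-c)^k\leq2/c^2$.
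\end{proof}

\section{Correction of Signed Exponent Measures}
In this section the marginals are uniform. We fix $\varepsilon>0$ such that $r=20000\,\varepsilon<1$, and put $S=[r,1)^2$ and $\bo=(r,r)$. The coordinates on $S$ are $u$ and $v$, and subsets of the plane are tacitly intersected with $S$. We consider a continuous function $Q$ on $[r,1]^2$ with the following properties.

\begin{cond}\label{cond}
\leavevmode
\begin{enumerate}[$\quad(i)$]
\item $Q(u,v)\geq\max\{u,v\}$ and $Q(u,1)=Q(1,v)=1$.
\item $H=u+v-Q$ is the distribution function of a measure $\eta=c\,\delta_{\bo}+\pi-\nu$, where $c\in\R$, the measures $\pi$ and $\nu$ are finite and positive on $S\setminus\{\bo\}$, and $\|\nu\|\leq\varepsilon$.
\end{enumerate}
\end{cond}

Thus $H(u,1)=u$, $H(1,v)=v$, and $Q(u,v)=1-\eta((u,1)\times(v,1))$. The number $q_0=Q(\bo)$ satisfies $\varepsilon\leq r\leq q_0\leq2$ and $|c|=|2r-q_0|\leq q_0$. Therefore, for $\bz\in[r,1]^2$,
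\begin{equation}\label{mass}
\pi([\bo,\bz])\leq H(\bz)+2q_0,\quad|\eta|([\bo,\bz])\leq H(\bz)+4q_0,\quad H(\bz)\leq\min\{z_1,z_2\}.
\end{equation}
Let $M$ be the largest non-negative integer with $2^{-M}\geq8q_0$, or $M=0$ if there is none. Put $t_k=2^{k-M}$ and $B_k=[r,t_k]^2$ for $0\leq k\leq M$. Then
\begin{equation}\label{scales}
r<t_0,\qquad t_0/16<q_0\leq2t_0,\qquad t_k\geq16q_0\quad(k\geq1).
\end{equation}
To a signed measure $m$ on $S$ we attach the three sequences
\[a_k(m)=m(\{u\leq t_k\}),\qquad b_k(m)=m(\{v\leq t_k\}),\qquad e_k(m)=m(B_k).\]

We want to make $\eta$ positive off $\bo$ while changing $uv/Q$ by only $O(\varepsilon)$ in norm. The construction rests on one observation. If $u$ and $v$ are lowered by $w/2$ and $H$ by $w$, then $Q$ is unchanged, and to first order $uv/Q$ is lowered by $(w/2)(1+H/Q)$. This is almost constant over any range of scales on which $\eta$ has little mass.

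We first need a covering lemma. Its proof uses the classical comparison of integrals of $(X-s)_+$ from the theory of majorization.

\begin{lem}\label{cover}
Let $\pi$ and $\nu$ be finite positive measures on a common space, and let $J$ be a measurable map from this space to the intervals, possibly empty, of $\{0,\dots,M\}$. Suppose that $\pi(J\supset I)\geq\nu(J\supset I)$ for every non-empty interval $I$. Then there is a measure $0\leq\pi'\leq\pi$, carried by $\{J\neq\emptyset\}$, such that $\|\pi'\|\leq\|\nu\|$ and $\pi'(k\in J)\geq\nu(k\in J)$ for all $k$.
\end{lem}

\begin{proof}
As $\pi'$ ranges over the measures with $0\leq\pi'\leq\pi$ and $\|\pi'\|\leq\|\nu\|$, the vectors $(\pi'(k\in J))_k$ fill a compact convex set, because $J$ takes finitely many values. If the conclusion fails, separation gives numbers $\lambda_k\geq0$ such that $X=\sum_{k\in J}\lambda_k$ satisfies $\int X\,d\pi'<\int X\,d\nu$ for all these $\pi'$.

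Place consecutive half-open intervals $U_0,\dots,U_M$ of lengths $\lambda_0,\dots,\lambda_M$ on the line. For $s\geq0$, the number $(X-s)_+$ is the Lebesgue measure of the set of $x$ with $[x,x+s]\subset\bigcup_{k\in J}U_k$. For fixed $x$, this inclusion either never holds or means that $J$ contains a certain non-empty interval. By the hypothesis and Fubini's theorem,
\[\int(X-s)_+\,d\pi\geq\int(X-s)_+\,d\nu.\]
If $\pi(X>0)\leq\|\nu\|$, take $s=0$ and let $\pi'$ be the restriction of $\pi$ to $\{X>0\}$. Otherwise choose $s>0$ with $\pi(X>s)\leq\|\nu\|\leq\pi(X\geq s)$, and take $\pi'$ of mass $\|\nu\|$ between the restrictions of $\pi$ to $\{X>s\}$ and $\{X\geq s\}$. In both cases
\[\int X\,d\pi'=s\|\nu\|+\int(X-s)_+\,d\pi\geq\int X\,d\nu,\]
a contradiction.
\end{proof}

\begin{lem}\label{repair}
There are a signed measure $m$ on $S$ and numbers $w_0,\dots,w_M\geq0$, with $w_M=0$, such that
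\begin{enumerate}[$\quad(1)$]
\item $\eta+m$ is positive off $\bo$, and $\|m\|\leq49\varepsilon$;
\item $a_k(m)=b_k(m)=-w_k/2$ for all $k$, and $\sum_k|e_k(m)+w_k|\leq20\varepsilon$;
\item $\sum_{k\geq1}|w_k-w_{k-1}|\leq2\varepsilon$ and $\sum_kw_k|\eta|(B_k)/t_k\leq20\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: the numbers $w_k$.} Put
\[h_k=\eta(B_k),\qquad h_k^*=\min_{l\geq k}h_l,\qquad w_k=h_k-h_k^*,\]
and $n_k=\nu(B_k\setminus B_{k-1})$ for $k\geq1$. Then $w_M=0$, and we have the Lindley recursion
\begin{equation}\label{lindley}
w_{k-1}=(w_k+h_{k-1}-h_k)_+\leq w_k+n_k.
\end{equation}
Since $\sum n_k\leq\varepsilon$, this gives $w_k\leq\varepsilon$ and the first inequality in (3).

Consider a maximal run $i\leq k\leq j$ of indices with $w_k>0$. On it $h_k^*$ is constant, so $h_k\leq h_i+\varepsilon\leq t_i+\varepsilon$. By \eqref{mass} and \eqref{scales}, $|\eta|(B_k)\leq10t_i$, and the sum of $|\eta|(B_k)/t_k$ over the run is at most $20$. Moreover $w_{j+1}=0$, so \eqref{lindley} gives $w_k\leq n_{i+1}+\cdots+n_{j+1}$ on the run. Summing over the runs proves (3).

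\emph{Step 2: removal of the negative mass.} Let $J(\bz)=\{k:z_1\leq t_k<z_2\}$. For $k\leq l$, the set $\{J\supset[k,l]\}$ is $[r,t_k]\times(t_l,1)$. It does not contain $\bo$, and its $\eta$-measure is $t_k-H(t_k,t_l)\geq0$. Lemma \ref{cover} thus provides a measure $\pi'\leq\pi$ on $\{u<v\}$. Interchanging the coordinates, we obtain $\pi''\leq\pi$ on $\{u>v\}$. Put $m'=\nu-\pi'-\pi''$. Then $\eta+m'$ is positive off $\bo$, and $\|m'\|\leq3\varepsilon$. Since $a_k(m')-e_k(m')=m'(k\in J)$, and similarly for $b_k$, we also have
\begin{equation}\label{cross}
a_k(m')\leq e_k(m'),\qquad b_k(m')\leq e_k(m').
\end{equation}

\emph{Step 3: adjustment of the masses of the squares.} For $k\geq1$, change the mass of $\eta+m'$ on $B_k\setminus B_{k-1}$ to $h_k^*-h_{k-1}^*\geq0$. If it must decrease, multiply the measure on this set by a constant in $[0,1]$. If it must increase, add an atom on the diagonal. Finally, change the atom at $\bo$ so that $B_0$ has mass $h_0^*$.

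Write $\eta+m''$ for the result, which is positive off $\bo$. The changes have total size at most $\|m'\|+\sum|w_k-w_{k-1}|+w_0\leq6\varepsilon$, whence $\|m''\|\leq9\varepsilon$. No mass was added off the diagonal, so \eqref{cross} persists:
\[a_k(m''),\ b_k(m'')\leq e_k(m'')=-w_k.\]

\emph{Step 4: adjustment of the marginals.} The sequence $g_i=-w_i/2-a_i(m'')$ is non-negative, vanishes at $i=M$, and has variation at most $10\varepsilon$. Splitting its level sets into intervals, we can write
\[g_i=\sum_{0\leq l\leq i<k\leq M}\gamma_{lk},\qquad\gamma_{lk}\geq0,\qquad\sum_{l<k}\gamma_{lk}\leq10\varepsilon.\]
For $k\geq1$, let $C_k=(t_{k-1},t_k]\times(t_k/4,1)$. By \eqref{mass} and \eqref{scales},
\begin{equation}\label{supply}
\eta(C_k)\geq t_k/2-\pi(\{v\leq t_k/4\})\geq t_k/4-2q_0\geq2q_0\geq100\varepsilon.
\end{equation}
For each pair $l<k$, take a part of $\eta+m''$ of mass $\gamma_{lk}$ from $C_k$ and move it horizontally to the line $u=t_l$. This raises $a_i$ by $\gamma_{lk}$ exactly when $l\leq i<k$, and it changes no $b_i$. It can change $e_i$ only if $i<k$ and $t_i>t_k/4$, that is, for $i=k-1$, and then by at most $\gamma_{lk}$.

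Now repeat the procedure with the coordinates interchanged. By \eqref{supply} and its mirror image, enough mass is available for all moves. Their total mass is at most $20\varepsilon$, so the resulting measure $\eta+m$ satisfies (1) and (2).
\end{proof}

\begin{prop}\label{core}
Let $D$ be the distribution function of the measure $m$ in Lemma \ref{repair}. Put $D_1=D(u,1)$, $D_2=D(1,v)$, $D^*=D_1+D_2-D$, and $Q'=Q+D^*$. Then $Q$ and $Q'$ are invertible in $\cA(S)$, and
\[\left\|\frac{(u+D_1)(v+D_2)}{Q'}-\frac{uv}{Q}\right\|=O(\varepsilon).\]
\end{prop}

\begin{proof}
Set $\xi=u/Q$, $\zeta=v/Q$, and $t_{-1}=r$. For $0\leq k\leq M$, let $R_k=[r,t_k)\times[t_{k-1},1)$, and let
\[V_k=\big\{\min\{u,v\}<t_k,\ \max\{u,v\}\geq t_{k-1}\big\}\]
be the union of $R_k$ and its mirror image. We first show that
\begin{equation}\label{local}
\|\one_{V_k}/Q\|+\|\one_{V_k}/Q'\|=O(1/t_k),\qquad\|\one_{V_k}\xi\|+\|\one_{V_k}\zeta\|=O(1).
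\end{equation}
By symmetry, it suffices to do so with $R_k$ in place of $V_k$.

The function $Q^+=1+\varepsilon-\pi((u,1)\times(v,1))$ satisfies $Q^+\geq Q$, $\|Q-Q^+\|\leq5\varepsilon$, and $\|Q'-Q^+\|\leq152\varepsilon$. Since $Q(r,t_{k-1})\geq t_k/16$, Lemma \ref{inverse}(1) gives $\|1/Q^+\|\leq64/t_k$ on $[r,1)\times[t_{k-1},1)$. As $\varepsilon\leq t_k/20000$, the first bound in \eqref{local} follows from \eqref{neumann}, and the case $k=0$ gives invertibility on $S$. Next, $\one_{R_k}u$ has norm $O(t_k)$, and so does $\one_{R_k}H$ by \eqref{mass} and \eqref{scales}. The second bound follows because $\xi=u/Q$ and $1-\zeta=(u-H)/Q$.

The difference to be estimated equals
\begin{equation}\label{expand}
\zeta(1-\xi)D_1+\xi(1-\zeta)D_2+\xi\zeta D+\frac{(D_1-\xi D^*)(D_2-\zeta D^*)}{Q'}.
\end{equation}
Let $\chi_k$ be the indicator of $\{t_{k-1}\leq\max\{u,v\}<t_k\}$. These functions sum to $1$, have norm $O(1)$, and satisfy $\chi_k\leq\one_{V_k}$. By \eqref{local}, the last term in \eqref{expand} has norm $O(\sum_k\varepsilon^2/t_k)=O(\varepsilon)$.

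We claim that in the other three terms $D_1$, $D_2$ and $D$ may be replaced by $\sum a_k(m)\chi_k$, $\sum b_k(m)\chi_k$ and $\sum e_k(m)\chi_k$, at a cost $O(\|m\|)$. For $D_1$, split $m$ into pieces $m_i$ according to the least $i\geq0$ with $u\leq t_i$. The contribution of $m_i$ to $D_1-\sum a_k(m)\chi_k$ is
\[m_i([r,u]\times[r,1))-m_i(S)\one_{\{\max\{u,v\}\geq t_{i-1}\}}.\]
This function has norm $O(\|m_i\|)$ and vanishes off $V_i$. By \eqref{local}, it still has norm $O(\|m_i\|)$ after multiplication by $\zeta(1-\xi)$. Summing over $i$ gives the claim for $D_1$. The argument for $D_2$ and $D$ is the same, with $m$ split according to $v$ and $\max\{u,v\}$, respectively.

By Lemma \ref{repair}(2) and the identity $\xi+\zeta=1+H/Q$, the three terms have now become
\[-\frac12\sum_kw_k\chi_k-\frac12\sum_kw_k\chi_k\frac HQ+\sum_k\big(e_k(m)+w_k\big)\chi_k\xi\zeta.\]
Summation by parts bounds the norm of the first sum by $O(\sum|w_k-w_{k-1}|)$. In the second, $\|\chi_kH/Q\|=O(|\eta|(B_k)/t_k)$, and in the third, $\|\chi_k\xi\zeta\|=O(1)$. By Lemma \ref{repair}, all three sums have norm $O(\varepsilon)$.
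\end{proof}

\section{Stability of the Characterization}
The following quantity measures by how much the criterion in Theorem \ref{HW} fails.

\begin{pdef}
The \emph{defect} $\Delta(F)\in[0,\infty]$ of a rectangular distribution function $F$ is the infimum of $\nu(\R^2)$ over the finite positive measures $\nu$ for which
\[\bx\mapsto\nu((-\binf,\bx])-T_F(\bx)\]
is increasing and quasi-monotone on $\cP$.
\end{pdef}

In these terms, the Huang--Wang criterion says that $F\in\ID$ if and only if $\Delta(F)=0$. Suppose that $T_F=T+E$ on $\cP$, where $-T$ is increasing and quasi-monotone and $E\in\cA([\bL,\binf))$. Taking for $\nu$ the positive part of the measure of $E$, we see that
\begin{equation}\label{defect}
\Delta(F)\leq\|E\|.
\end{equation}
We can now state the main theorem.

\begin{thm}\label{main}
There is an absolute constant $C$ such that the following hold for every rectangular distribution function $F$.
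\begin{enumerate}[$\quad(1)$]
\item $d(F,\ID)\leq C\Delta(F)$.
\item If $F(\bL)>0$, then $d(F,\ID)\geq F(\bL)^4\Delta(F)/44$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\varepsilon>\Delta(F)$. Since $d\leq1$, we may assume that $r=20000\,\varepsilon<1$. Put $\ell_j=\min\{x:F_j(x)\geq r\}$ and $\Omega=[\bl,\binf)\subset\cP$. If $\mathbf X$ has law $\mu_F$, then $F\one_\Omega$ is the distribution function of $\mathbf X\vee\bl$, and hence
\begin{equation}\label{trunc}
d(F,F\one_\Omega)\leq2r.
\end{equation}

We first pass to uniform marginals. By Sklar's theorem \cite{Nelsen}, $F=\Gamma(F_1,F_2)$ for a copula $\Gamma$. Let $Z_j$ be the closure of $F_j([\ell_j,\infty))$, and define $Q=uv/\Gamma$ on $Z_1\times Z_2$. This function is continuous, since $\Gamma\geq F(\bl)>0$ there. Extend it to $[r,1]^2$ one variable at a time, linearly across the gaps of $Z_j$ and as a constant on $[r,\min Z_j]$. The extension is continuous and satisfies Condition \ref{cond}(\emph{i}). With $H=u+v-Q$, we have $H(F_1,F_2)=1-T_F$ on $\Omega$.

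To check (\emph{ii}), take a finite grid in $[r,1]^2$ with corners $\bo$ and $(1,1)$. Add up the negative parts of the $H$-volumes of its cells and of the increments of $H$ along its left and bottom edges. Refining the grid can only increase this sum. We may therefore assume that, in the $j$th variable, the grid contains $\min Z_j$ and the endpoints of each gap that it meets. By the construction of the extension, deleting the grid lines outside $Z_1$ and $Z_2$ then leaves the sum unchanged.

For grids in the range of $(F_1,F_2)$ on $\Omega$, the sum is at most $\varepsilon$ by the definition of $\Delta(F)$. By continuity, the same holds for grids in $Z_1\times Z_2$, and so for all grids. The volumes and increments themselves add up to $1-H(\bo)$, so $H$ has bounded Hardy--Krause variation. A right-continuous function of this kind is the distribution function of a signed measure, whose variation off $\bo$ is the supremum of the grid variations \cite[Theorem 3]{AD}. The negative mass of this measure off $\bo$ is thus at most $\varepsilon$. It vanishes on the lines $u=1$ and $v=1$, as $H$ is continuous. This proves (\emph{ii}).

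Let $m$ be given by Lemma \ref{repair}, and note that $m(S)=a_M(m)=0$. The quantile map, with coordinates $z_j\mapsto\min\{x:F_j(x)\geq z_j\}$, sends $S$ into $\Omega$. It sends a measure with distribution function $f$ to one with distribution function $f(F_1,F_2)$. Hence $f\mapsto f(F_1,F_2)$ is a contraction from $\cA(S)$ to $\cA(\Omega)$. Let $\tau$ be the image of the restriction of $\eta+m$ to $S\setminus\{\bo\}$. This is a positive measure, and on $\Omega$ we have
\[1-\tau_j((x_j,\infty))=F_j+D_j(F_j)\geq r-49\varepsilon>0,\qquad1-\tau((\bx,\binf))=Q'(F_1,F_2).\]
Let $G\in\ID$ be associated with $\bl$ and $\tau$ by Theorem \ref{HW}. Proposition \ref{core} gives $\|G-F\|=O(\varepsilon)$ in $\cA(\Omega)$. Together with \eqref{trunc}, this yields $d(F,G)=O(\varepsilon)$, and (1) follows.

(2) Put $c=F(\bL)$, take $G\in\ID$, and let $t=d(F,G)$. We work in $\cA([\bL,\binf))$ and use Lemma \ref{inverse}(2) and \eqref{defect}. If $t\geq c/2$, then $\Delta(F)\leq\|T_F\|\leq5/c^2\leq10t/c^3$. Otherwise $G(\bL)>c/2$, and
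\begin{align*}
\Delta(F)\leq\|T_F-T_G\|&\leq\|F_1F_2-G_1G_2\|\,\|1/F\|+\|F-G\|\,\|1/F\|\,\|1/G\|+4t\\
&\leq8t/c^2+32t/c^4+4t\leq44t/c^4.\qedhere
\end{align*}
\end{proof}

\begin{remark}
Some dependence on $F(\bL)$ is needed in (2), because $\Delta$ is unbounded. Indeed, if $\mu_F$ has mass $c$ at $(0,0)$ and mass $(1-c)/2$ at each of $(0,1)$ and $(1,0)$, then $\Delta(F)\geq Q_F(0,0)-1=(1-c)^2/(4c)$.
\end{remark}

\section{Bi-free Max-Convolutions and Accompanying Laws}
Let $F=F^{(1)}\bmc\cdots\bmc F^{(n)}$, where $n\geq2$ and the factors are arbitrary. By \eqref{conv}, the point $\bL$ associated with $F$ is finite, and the numbers
\[p_{kj}=\overline{F^{(k)}_j}(L_j)\]
satisfy $\sum_kp_{kj}\leq1$. We put
\begin{equation}\label{kappa}
\kappa=\sum_kp_{k1}p_{k2}\leq\min_{j=1,2}\max_kp_{kj}.
\end{equation}
Following the classical terminology, the \emph{accompanying law} is the function $G\in\ID$ given by Theorem \ref{HW} with $\bl=\bL$ and $\tau=\sum_k\mu_{F^{(k)}}$. It has the same marginals as $F$.

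To compare $F$ with $G$, write $u=F_1$, $v=F_2$, and
\[s_k=\overline{F^{(k)}},\qquad\alpha_k=F_2^{(k)}-F^{(k)},\qquad\beta_k=F_1^{(k)}-F^{(k)},\qquad q=1-\sum_ks_k.\]
Thus $F^{(k)},\alpha_k,\beta_k,s_k$ are the masses of the four quadrants under the $k$th law. On $\cP$ we have $G=uv/q$, $\sum\alpha_k=q-u$, and $\sum\beta_k=q-v$. Since $F^{(k)}_1F^{(k)}_2=(1-s_k)F^{(k)}+\alpha_k\beta_k$, formula \eqref{conv} becomes
\begin{equation}\label{E}
Q_F=q+E,\qquad E=\sum_kE_k,\qquad E_k=\frac{\alpha_k\beta_k}{F^{(k)}}\in[0,\infty].
\end{equation}
Consequently, on $\cP$,
\begin{equation}\label{difference}
T_F=T_G+E,\qquad G-F=\frac{uv}{q}\cdot\frac{E}{q+E},
\end{equation}
where the last fraction is read as $1$ if $E=\infty$.

\begin{thm}\label{lecam}
With the above notation, the following hold.
\begin{enumerate}[$\quad(1)$]
\item $0\leq G-F\leq\sum_k\overline{F_1^{(k)}}\;\overline{F_2^{(k)}}$ on $\cP$. In particular, $\rho(F,\ID)\leq\rho(F,G)\leq\kappa$.
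\item $d(F,\ID)\leq C\kappa$ for an absolute constant $C$.
\item For every $\kappa\in[0,1/4]$, some convolution satisfies $d(F,\ID)\geq\rho(F,\ID)=\kappa$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The function $t\mapsto t/(q+t)$ is subadditive on $[0,\infty]$, and $uv\leq(q-\alpha_k)(q-\beta_k)$. Therefore
\[0\leq G-F\leq\sum_k\frac{(q-\alpha_k)(q-\beta_k)\,\alpha_k\beta_k}{q\,(qF^{(k)}+\alpha_k\beta_k)}.\]
Using $F^{(k)}=1-s_k-\alpha_k-\beta_k$, we find that
\[q(qF^{(k)}+\alpha_k\beta_k)-(1-s_k)(q-\alpha_k)(q-\beta_k)=(1-s_k-q)(q\alpha_k+q\beta_k-\alpha_k\beta_k)\geq0.\]
Hence the $k$th term is at most $\alpha_k\beta_k/(1-s_k)$. It remains to note that $\beta_k\leq\overline{F_2^{(k)}}$ and $\alpha_k=\overline{F_1^{(k)}}-s_k\leq(1-s_k)\overline{F_1^{(k)}}$. Off $\cP$, both $F$ and $G$ vanish.

(2) We may assume that $0<\kappa\leq2^{-13}$. If $\mathbf X$ has the $k$th law, then $\alpha_k(\bx)$ is the expectation of $\one_{\{x_1<X_1,\,x_2\geq X_2\}}$. In $\cA([\bL,\binf))$, this indicator has norm at most $2$, and it vanishes unless $X_1>L_1$. So $\|\alpha_k\|\leq2p_{k1}$, and likewise $\|\beta_k\|\leq2p_{k2}$.

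Call $k$ \emph{regular} if $p_{k1},p_{k2}\leq1/2$. As one of these two numbers is at most $\sqrt\kappa$, a regular index satisfies $F^{(k)}(\bL)\geq1/4$. Lemma \ref{inverse}(2) then gives $\|E_k\|\leq128p_{k1}p_{k2}$. If all indices are regular, $F$ is rectangular, and \eqref{defect} and \eqref{difference} yield
\begin{equation}\label{Dkappa}
\Delta(F)\leq128\kappa.
\end{equation}
In this case the assertion follows from Theorem \ref{main}.

Otherwise there are one or two irregular indices, and we may assume that $p_{11}>1/2$. Put $r=2^{12}\kappa$, define $\Omega$ from $r$ as in the proof of Theorem \ref{main}, and work in $\cA(\Omega)$. We have $p_{12}\leq2\kappa$ and $1-q\leq p_{12}+\sum_{k\geq2}p_{k1}\leq3/4$. Thus $\|1/q\|\leq16$ by Lemma \ref{inverse}(1).

The function $u_1=F_1^{(1)}$ depends on one variable, is increasing, and is at least $r$ on $\Omega$. Hence $\|1/u_1\|\leq2/r$ and $\|\beta_1/u_1\|\leq2^{-9}$. Moreover,
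\[\frac u{u_1}=1-\frac1{u_1}\sum_{k\geq2}\overline{F_1^{(k)}}\]
is increasing with values in $[0,1]$, so its norm is at most $1$. From
\[E_1=\alpha_1\frac{\beta_1}{u_1}\Big(1-\frac{\beta_1}{u_1}\Big)^{-1}\]
we obtain $\|E_1\|\leq2^{-7}$ and $\|uE_1\|\leq16\kappa$. A second irregular index is treated in the same way, with the coordinates interchanged. Altogether $\|E\|\leq1/32$ and $\|uvE\|\leq160\kappa$. Now \eqref{neumann} and \eqref{difference} give $\|G-F\|=O(\kappa)$. Since \eqref{trunc} applies to both $F$ and $G$, we conclude that $d(F,G)=O(\kappa)$.

(3) Let $p=\sqrt\kappa$. Convolve $(1-2p)\delta_{(0,0)}+p\delta_{(1,0)}+p\delta_{(0,1)}$ with $\delta_{(0,0)}$, which leaves it unchanged. The sum in \eqref{kappa} is $p^2$, and so is the value of $F_1F_2-F$ at the origin. Lemma \ref{lower} and (1) finish the proof.
\end{proof}

For equal factors the extremal problem can be solved exactly. Let $\mathcal D_n$ be the set of distribution functions of the form $K^{\bmc n}$, so that $\ID=\bigcap_n\mathcal D_n$. For $n\geq2$, put
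\[\rho_n=\max_{0\leq w\leq1}\frac{w^2(1-w)^2}{n-1+w^2},\qquad\text{so that}\qquad\frac1{16n-12}\leq\rho_n\leq\frac1{16n-16}.\]

\begin{thm}\label{powers}
Let $n\geq2$.
\begin{enumerate}[$\quad(1)$]
\item The formula
\begin{equation}\label{bijection}
F=G-\frac{(G_1-G)(G_2-G)}{n-1+G}
\end{equation}
defines a bijection $G\mapsto F$ from $\ID$ onto $\mathcal D_n$ which preserves the marginals.
\item $\max_{F\in\mathcal D_n}\rho(F,\ID)=\rho_n$.
\item If $n\geq3$, then $1/(8n)\leq\sup_{F\in\mathcal D_n}d(F,\ID)\leq1/(2n-4)$.
\end{enumerate}
The upper bounds in \emph{(2)} and \emph{(3)} hold for the distance from $F$ to the function $G$ in \eqref{bijection}.
\end{thm}

\begin{proof}
(1) Let $F=K^{\bmc n}$, with accompanying law $G$. On $\cP$ we have $\alpha_k=(q-u)/n$, $\beta_k=(q-v)/n$, and $K=(n-1+u+v-q)/n$. Thus \eqref{difference} reads
\[G-F=\frac{uv(q-u)(q-v)}{q\big((n-1)q+uv\big)},\]
which is \eqref{bijection}. Off $\cP$, both sides of \eqref{bijection} vanish.

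Conversely, let $G\in\ID$ be given by $\bl$ and $\tau$. Replace $\tau$ by its image under $\bx\mapsto\bx\vee\bl$ and delete the atom at $\bl$. This does not change $G$, and now $\|\tau\|\leq2\leq n$. The $n$th power of the law $\tau/n+(1-\|\tau\|/n)\delta_{\bl}$ has $G$ as its accompanying law, so it is given by \eqref{bijection}. The map is injective because \eqref{bijection} can be rewritten as
\[(n-1+G)(n-1+F_1+F_2-F)=(n-1+F_1)(n-1+F_2).\]

(2) The numbers $q$, $\xi=u/q$ and $\zeta=v/q$ lie in $(0,1]$. With $w=\sqrt{\xi\zeta}$, we have $(1-\xi)(1-\zeta)\leq(1-w)^2$, and so
\[G-F=\frac{q^2\xi\zeta(1-\xi)(1-\zeta)}{n-1+q\xi\zeta}\leq\frac{w^2(1-w)^2}{n-1+w^2}\leq\rho_n.\]
For the reverse inequality, let $K$ be the uniform law on the segment from $(0,1)$ to $(1,0)$. Then $\cP=(1-1/n,\infty)^2$ and $q=1$ on $\cP$, while $u$ and $v$ take all values in $(0,1]$. Therefore
\begin{equation}\label{extremal}
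uv-F=\frac{uv(1-u)(1-v)}{n-1+uv}
\end{equation}
has maximum $\rho_n$, and Lemma \ref{lower} applies.

(3) Let $\mathbf X$ and $\mathbf Y$ be independent with law $\mu_G$. The function $(G_1-G)(G_2-G)$ is the expected indicator of $[X_1,Y_1)\times[Y_2,X_2)$. Its norm in $\cA([\bL,\binf))$ is thus at most $4\Pr[X_1<Y_1,\,X_2>Y_2]$. Since $G\geq G_1G_2$, this probability can only increase when we replace first $\mathbf X$ and then $\mathbf Y$ by a vector with the same marginals and independent coordinates. So it is at most $1/4$. Also $\|1/(n-1+G)\|\leq1/(n-2)$ by the geometric series. Hence $2d(F,G)\leq1/(n-2)$.

For the lower bound, take $F$ as in \eqref{extremal} and the point where $u=v=1/2$. With $s=1/(16n-12)$, the two diagonal quadrants have mass $p=1/4-s$ each, and the other two have mass $p'=1/4+s$ each. Suppose that a member of $\ID$ lies at distance $t<1/(8n)$ from $F$. Its quadrant masses satisfy
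\[(p+t/2)^2\geq k_{00}k_{11}\geq k_{01}k_{10}\geq p'(p'-t).\]
It follows that $s\leq t/2+t^2/4<(16n+1)/(256n^2)<s$, which is absurd.
\end{proof}

\begin{remark}
Suppose that $\rho$ is replaced by $\|\cdot\|_\infty$. The extremal value in (2) is then still exactly $\rho_n$ if the approximating law must have the marginals of $F$. Without this requirement it lies between $\rho_n/3$ and $\rho_n$, and we have not determined it.
\end{remark}

\section{Example}
The approximations in Theorem \ref{lecam}(1) and Theorem \ref{powers} keep the marginals. We now show that those in Theorem \ref{main}(1) and Theorem \ref{lecam}(2) cannot. In particular, the accompanying law does not always give the right order in total variation.

\begin{prop}\label{log}
There are a constant $c>0$ and convolutions $F$ with arbitrarily small $\kappa>0$ such that $\Delta(F)\leq128\kappa$, while
\[d(F,K)\geq c\,\kappa\log(1/\kappa)\]
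for every $K\in\ID$ with the same marginals as $F$.
\end{prop}

\begin{proof}
Let $p=2^{-N}$ with $N$ large, and let $\tau$ be the uniform law on $\{(s,1-s):0<s<1\}$. Let $\tau^{(1)}$ be its restriction to $s\in(p,2p]\cup(1-2p,1-p]$, and cut the remainder into segments $\tau^{(2)},\tau^{(3)},\dots$ of mass $p^2$. Let $F$ be the convolution of the laws $\tau^{(k)}+(1-\|\tau^{(k)}\|)\delta_{(0,0)}$. Its marginals are uniform on $[0,1]$, we have $4p^2\leq\kappa\leq5p^2$, and \eqref{Dkappa} applies.

On $(0,1/4]^2$ we have $q=u+v$. There $E_k=0$ for $k\geq2$, since no short segment meets both $\{s\leq1/4\}$ and $\{s\geq3/4\}$. Consequently,
\[E=0\quad\text{on }(0,p]^2,\qquad E=\frac{p^2}{1-2p}\quad\text{on }[2p,1/4]^2.\]
Let $K\in\ID$ have uniform marginals, and put $\varepsilon=d(F,K)$. We may assume that $\varepsilon\leq Np^2$. The function $H=1-T_K$ is increasing, and $W=Q_F-Q_K$ equals $H+E$ on $(0,1/4]^2$. So $W$ is increasing on each of the two squares above. If $H(p,p)\leq-p^2/2$, then $W\leq-p^2/2$ on the first square. Otherwise $W\geq p^2/2$ on the second. In either case, we can choose at least $N/3$ consecutive dyadic numbers $t\geq p^{3/2}$ such that $[t,2t]^2$ lies in the square concerned.

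On these sets $[t,2t]^2$, the function $F$ has order $t$, while $|K-F|\leq\varepsilon=o(t)$ uniformly as $N\to\infty$. Thus $Q_F$ and $Q_K$ are both $(1+o(1))(u+v)$, and
\[K-F=\frac{uvW}{Q_FQ_K}=(1+o(1))\frac{uv}{(u+v)^2}W.\]
In particular, $W=O(\varepsilon)$ there. The factor $uv/(u+v)^2$ equals $1/4$ at $(t,t)$ and $2/9$ at $(t,2t)$. For large $N$, it follows that
\[\big|(\mu_K-\mu_F)\big((-\infty,t]\times(t,2t]\big)\big|\geq\frac{|W(t,t)|}{40}-\big(W(2t,2t)-W(t,t)\big).\]
The rectangles on the left are disjoint, and the last terms telescope. Summing over $t$ gives $2\varepsilon\geq Np^2/240-O(\varepsilon)$, which proves the proposition.
\end{proof}

\section{Limit Theorems and Bi-free Extreme Value Theory}
It is shown in \cite[Theorem 3.4]{HW} that limits of convolution powers belong to $\ID$ when their supports are bounded from below. We extend this to unequal factors, which need to be negligible in one coordinate only. For bi-free additive convolution, limit theorems for triangular arrays were proved in \cite{HHW}.

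\begin{thm}\label{arrays}
Let $F$ be a distribution function with $\bL\in\R^2$, and let $\mathcal C_j$ be the set of continuity points of $F_j$ in $(L_j,\infty)$. Let $F^{[n]}=F^{(n1)}\bmc\cdots\bmc F^{(nk_n)}$, where $k_n\geq2$. Suppose that $F_j^{[n]}\to F_j$ on $\mathcal C_j$ for $j=1,2$, and that
\begin{equation}\label{null}
\max_k\overline{F_j^{(nk)}}\to0\quad\text{on }\mathcal C_j
\end{equation}
for at least one $j$. Then the following are equivalent.
\begin{enumerate}[$\quad(1)$]
\item $F^{[n]}\to F$ on $\mathcal C_1\times\mathcal C_2$.
\item $F\in\ID$ and $\sum_k(1-F^{(nk)})\to T_F$ on $\mathcal C_1\times\mathcal C_2$.
\end{enumerate}
If \eqref{null} holds for both $j$, the limit in \emph{(2)} may be replaced by $\prod_kF^{(nk)}\to e^{-T_F}$.
\end{thm}

\begin{proof}
Let $G^{[n]}$ be the accompanying law of the $n$th row. At a point of $\mathcal C_1\times\mathcal C_2$, both marginals of $F^{[n]}$ are eventually positive. There $G^{[n]}-F^{[n]}\to0$ by Theorem \ref{lecam}(1) and \eqref{null}, and \eqref{repr} gives
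\[G^{[n]}\geq F_1^{[n]}F_2^{[n]},\qquad T_{G^{[n]}}=\sum_k\big(1-F^{(nk)}\big).\]
This shows that (2) implies (1). If (1) holds, we obtain the limit in (2). We also see that $F\geq F_1F_2$ and that $-T_F$ is increasing and quasi-monotone on $\mathcal C_1\times\mathcal C_2$. These properties extend to $\cP$ by continuity from above, so $F\in\ID$ by Theorem \ref{HW}. The last assertion follows from $-\log t\sim1-t$ as $t\to1$.
\end{proof}

Finally, let $G$ be a classical bivariate extreme value distribution function. Its bi-free counterpart $F$ has marginals $F_j=(1+\log G_j)_+$ and satisfies $T_F=-\log G$ on $\cP$. By \cite[Theorems 8.2 and 8.3]{HW}, $F$ is bi-free max-stable and has the same domain of attraction as $G$. The next result, applied to $K(\bx)=H(a_nx_1+b_n,c_nx_2+d_n)$ with $H$ in this domain, transfers any classical uniform rate to the bi-free setting.

\begin{thm}\label{rate}
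With $G$ and $F$ as above, every distribution function $K$ satisfies
\[\big\|K^{\bmc n}-F\big\|_\infty\leq e^2\|K^n-G\|_\infty+\frac3n,\qquad n\geq2.\]
\end{thm}

\begin{proof}
Let $F'$ be the accompanying law of $K^{\bmc n}$, and put $G'=e^{-n(1-K)}$. Then $F'_j=(1+\log G'_j)_+$ and $T_{F'}=-\log G'$. At an interior maximum of $e^{-s}-(1-s/n)^n$ on $[0,n]$, this non-negative function equals $se^{-s}/n$. Checking also the endpoints, we get $\|G'-K^n\|_\infty\leq1/(en)$. By Theorem \ref{powers}, $\|K^{\bmc n}-F'\|_\infty\leq1/(8n)$. Since $e+1/8<3$, it suffices to show that
\begin{equation}\label{lip}
|F'-F|\leq e^2\|G'-G\|_\infty.
\end{equation}

If $F$ or $F'$ vanishes at a point, then so does one of its marginals. In that case \eqref{lip} holds because $t\mapsto(1+\log t)_+$ is $e$-Lipschitz. At any other point $G_j,G'_j>1/e$. As $G\geq G_1G_2$ and $G'\geq G'_1G'_2$, we also have $G,G'>e^{-2}$. The triples $(F_1,F_2,1-T_F)$ and $(F'_1,F'_2,1-T_{F'})$ therefore differ by at most $e^2\|G'-G\|_\infty$ in each entry.

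Both triples lie in the convex set where $u,v>0$ and $h\leq\min\{u,v\}$, and $F$ and $F'$ are the corresponding values of $uv/(u+v-h)$. With $\xi=u/(u+v-h)$ and $\zeta=v/(u+v-h)$, the partial derivatives of this function are $\zeta(1-\xi)$, $\xi(1-\zeta)$ and $\xi\zeta$. They are non-negative and have sum at most $1$, which proves \eqref{lip}.
\end{proof}

\end{document}
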